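\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}

\title[The Gasull--Giacomini bound]
{An elementary proof\\ of the Gasull--Giacomini bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gasull and Giacomini proved that, for each integer $m\ge2$, the system
$\dot x=y-\lambda|y|^m(x^3-x)$, $\dot y=-x$ has a limit cycle for small
$\lambda\ne0$ and has none for $|\lambda|\ge(3/\sqrt2)(3/m)^{m/2}$.
We give a short, self-contained proof, valid for every real $m>1$.
The non-existence part uses no Dulac function and no plane topology.
It consists in completing a cube and comparing two functions of one
variable, and the bound on $\lambda$ comes from Bernoulli's inequality.
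\end{abstract}

\maketitle

\section{Introduction}

Even for very simple families of planar vector fields, it is hard to decide
which values of the parameters give rise to limit cycles. This note deals with
the Li\'enard type family
\begin{equation}\label{eq:vz}
\begin{cases}
\dot x=y-\lambda |y|^{m}(x^3-x),\\
\dot y=-x,
\end{cases}
\end{equation}
due to Villari and Zanolin (\cite{VZ}). Gasull and Giacomini discovered that
these values of $\lambda$ lie in an interval that shrinks exponentially with
$m$. This is the result singled out in the abstract of \cite{GG}, and our aim is
to prove it in a simpler way.

\begin{theorem}\label{th:main}
Let $m>1$ be a real number.
\begin{enumerate}[(i)]
\item If $\lambda\ne0$ is sufficiently close to $0$, then system \eqref{eq:vz}
has a hyperbolic limit cycle.
\item If $|\lambda|\ge\dfrac3{\sqrt2}\Big(\dfrac3m\Big)^{m/2}$, then system
\eqref{eq:vz} has no periodic orbit.
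\end{enumerate}
\end{theorem}

For integers $m\ge2$ this gives \cite[Thm.~3.7]{GG}. There, item (i) is obtained
by evaluating a Melnikov integral. Item (ii), which is the substantial one, is
obtained from an extended Bendixson--Dulac theorem, applied to
\begin{equation}\label{eq:V}
V=\exp\Big(\frac{\lambda^2y^{2m}}{9m}\Big)\big(3+\lambda xy|y|^{m-2}\big).
\end{equation}
On that route one has to find $V$, compute the divergence of the vector field
multiplied by $|V|^{-3}$, show that periodic orbits avoid the curve $\{V=0\}$,
determine the topology of its complement, and finally invoke the Dulac
criterion, which rests on the theorems of Jordan and Green.

None of these steps is needed here. They are replaced by the criterion below,
which concerns a single passage of a solution through the upper half-plane.

\begin{definition}
An {\rm arch} is a solution $(x(t),y(t))$, $0\le t\le T$, that goes from a point
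$(-p,0)$ to a point $(q,0)$, with $p,q>0$, and satisfies $y(t)>0$ for $0<t<T$.
\end{definition}

\begin{theorem}\label{th:arch}
Let $g$ be continuous on $[0,\infty)$ and of class $\mathcal C^1$ on
$(0,\infty)$, with $g(0)=0$. Assume that
\[
C(y):=g'(y)-3yg(y)+2yg^3(y)
\]
is positive on $(0,\infty)$, except for finitely many zeros. Then every arch of
\begin{equation}\label{eq:g}
\dot x=y-3yg(y)(x^3-x),\quad \dot y=-x
\end{equation}
satisfies $q>p$.
\end{theorem}

The ingredients of the proof have a long history. Removing the quadratic term of
an Abel equation by a translation is classical, see \cite{Kam}. So is the
comparison of an arc of an orbit with the reflection of another one, see
\cite{LMP} and, for more general oscillators, \cite{CYZZ}. The criteria of
\cite{CYZZ} do not apply to \eqref{eq:vz} as it stands, because its damping
coefficient $\lambda|y|^m(x^2-1)$ is even in each variable and changes sign.

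Apart from \cite{GG}, the closest work that we know is that of Chen, Xiao and
Zhang (\cite[Secs.~2.2 and 3.1]{CXZ}), on oscillators that are cubic in the
velocity. In our notation they use the variable $x/(1+gx)$, the reciprocal of
ours, and they arrive at the same coefficient $C$, up to sign. To exclude
periodic orbits of a van der Pol--Rayleigh oscillator, they confine them to the
region $1+gx>0$, make a second change of variables and time, and apply the
Bendixson--Dulac theorem. Our point is that $1/x+g$ is regular along each side
of an arch, whatever the sign of $1+gx$. The two sides can therefore be compared
directly, with no previous information about where the orbit lies.

Theorem \ref{th:arch} is proved in Section \ref{se:pre} and Theorem
\ref{th:main} in Section \ref{se:vz}.

\section{Preliminary results}\label{se:pre}

Dots denote derivatives with respect to $t$, and primes denote derivatives with
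respect to $y$.

\subsection{The two sides of an arch}

Consider an arch of \eqref{eq:g}. At any zero of $x(t)$ we have $\dot x=y>0$, so
$x(t)$ vanishes exactly once. Since $\dot y=-x$, the arch rises to some height
$h$ while $x<0$ and then descends while $x>0$. Its two sides are thus graphs of
$\mathcal C^1$ functions
\[
x_-(y)<0<x_+(y),\qquad 0\le y<h,
\]
both tending to $0$ as $y\to h$.

On either side, $w=1/x$ satisfies $w'=\dot x/x^3=y(w^3+3gw^2-3g)$. Completing
the cube,
\[
w^3+3gw^2=z^3-3g^2z+2g^3,\quad\mbox{where}\quad z=w+g,
\]
we get $z'=y(z^3-3g^2z)+C$. Hence the functions
\[
u=\frac1{x_+}+g\quad\mbox{and}\quad v=-\frac1{x_-}-g
\]
are continuous on $[0,h)$ and, on $(0,h)$, they satisfy
\begin{equation}\label{eq:uv}
u'=y(u^3-3g^2u)+C,\qquad v'=y(v^3-3g^2v)-C.
\end{equation}
Moreover $u(0)=1/q$, $v(0)=1/p$, and both tend to $+\infty$ as $y\to h$.

\subsection{Proof of Theorem \ref{th:arch}}

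Suppose that $q\le p$, that is, $u(0)\ge v(0)$. By \eqref{eq:uv},
\[
(u-v)'=k\,(u-v)+2C,\quad\mbox{where}\quad k=y(u^2+uv+v^2-3g^2).
\]
So $(u-v)\exp\big(-\int_0^yk\big)$ is strictly increasing on $[0,h)$, and $u>v$
on $(0,h)$.

For $y$ close to $h$ we then have $u>v>0$. There the function
$\delta=v^{-2}-u^{-2}$ is positive and, again by \eqref{eq:uv},
\[
\delta'=\frac{2u'}{u^3}-\frac{2v'}{v^3}
=6yg^2\delta+2C\Big(\frac1{u^3}+\frac1{v^3}\Big)\ge0.
\]
This is impossible, because $\delta\to0$ as $y\to h$. \qed

\section{The Villari--Zanolin systems}\label{se:vz}

For $m>1$, system \eqref{eq:vz} is of class $\mathcal C^1$ in $(x,y,\lambda)$.
It has an equilibrium at the origin and it is invariant under the symmetry
$\sigma(x,y)=(-x,-y)$. Both items of Theorem \ref{th:main} follow by comparing
the two ends of an arch.

\begin{proof}[Proof of Theorem \ref{th:main}]
$(i)$ We use the classical energy balance of Poincar\'e and Pontryagin. It also
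underlies the proof in \cite{GG}, but no integral has to be evaluated. Consider
the positive numbers
\[
a=\int_0^\pi\sin^mt\,\cos^2t\,{\rm d}t,\qquad
b=\int_0^\pi\sin^mt\,\cos^4t\,{\rm d}t,\qquad p_0=\sqrt{a/b}.
\]
For $\lambda=0$ the arches are the half-circles $(-p\cos t,p\sin t)$,
$0\le t\le\pi$, which meet the $x$-axis transversally. Hence, for $(p,\lambda)$
near $(p_0,0)$, the solution starting at $(-p,0)$ describes an arch, with $T$
and $q$ of class $\mathcal C^1$ in $(p,\lambda)$. Integrating the derivative of
$x^2+y^2$ along it gives
\begin{equation}\label{eq:en}
q^2-p^2=2\lambda\,\Delta(p,\lambda),\qquad
\Delta(p,\lambda):=\int_0^T|y|^m(x^2-x^4)\,{\rm d}t.
\end{equation}
The function $\Delta$ is of class $\mathcal C^1$, and
$\Delta(p,0)=p^{m+2}(a-bp^2)$ has a simple zero at $p_0$. By the implicit
function theorem, for small $\lambda$ the function $\Delta(\cdot,\lambda)$ has a
simple zero $p$ near $p_0$. Then $q=p$, so this arch and its image under
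$\sigma$ form a periodic orbit.

By symmetry, the return map of this orbit is the second iterate of
$p\mapsto q$. At the fixed point, \eqref{eq:en} gives
$\partial_pq=1+\lambda\,\partial_p\Delta/p$, which differs from $\pm1$ for small
$\lambda\ne0$. Thus the orbit is a hyperbolic limit cycle.

\smallskip

$(ii)$ The change $(y,t)\to(-y,-t)$ reverses the sign of $\lambda$, so we may
take $\lambda>0$. On $y\ge0$, system \eqref{eq:vz} is \eqref{eq:g} with
$g=\lambda y^{m-1}/3$, and
\[
C=\frac\lambda3\,y^{m-2}\Big(m-1-3y^2+\frac{2\lambda^2}9\,y^{2m}\Big).
\]
The hypothesis says that $2\lambda^2/9\ge(3/m)^m$. So, putting $s=3y^2/m$, the
last factor is at least
\[
s^m-1-m(s-1),
\]
which is positive for $s\ne1$ by Bernoulli's inequality. By Theorem
\ref{th:arch}, every arch has $q>p$.

Suppose that there is a non-constant periodic solution. It avoids the origin. At
an extremum of $y(t)$ we have $x=0$, and hence $\ddot y=-y\ne0$, so the maximum
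of $y(t)$ is positive and its minimum is negative. Thus $y(t)$ has zeros, and
they are simple because $\dot y=-x\ne0$ at them. Between two consecutive zeros
the solution is an arch or the image of an arch under $\sigma$. Therefore $|x|$
increases strictly from each zero of $y(t)$ to the next, which contradicts
periodicity.
\end{proof}

\begin{remark}
The trinomial in $C$ is, up to a constant factor, the one found in \cite{GG},
which is why the two bounds coincide. Here it is produced by completing the
cube, with no auxiliary function to be chosen. The same step accounts for the
second factor of \eqref{eq:V}, which equals $3xz$ for $y\ge0$ and $x\ne0$.
\end{remark}

\end{document}
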